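\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
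\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Minimal Pieri resolutions and\\ equivariant Boij--S\"oderberg decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the minimal free resolution of the cokernel of an arbitrary sum of Pieri maps over the general linear group, and we compute the equivariant Betti numbers of the associated modules over the orthogonal and symplectic groups, with no restriction on the partitions. We also prove the weak form of the equivariant Boij--S\"oderberg conjecture of Sam and Weyman, extend it to all finitely generated equivariant modules, and disprove its strong form in any number $n\ge2$ of variables.
\end{abstract}

\tableofcontents

\section*{Introduction.}

In this paper we determine the minimal free resolutions of the equivariant modules studied by Sam and Weyman in \cite{sw}, and we settle both forms of their equivariant Boij--S\"oderberg conjecture. The weak form is true and the strong form is false. Numbered references to \cite{sw} follow the arXiv version of May 2012.

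We begin with the setting. Let $K$ be a field of characteristic $0$, let $V$ have basis $x_1,\dots,x_n$, and let $A=\Sym(V)$, with homogeneous maximal ideal $\m$. Modules are graded and finitely generated. For a partition $\lambda$ put $P_\lambda=A\otimes\Sc_\lambda V$. A nonzero equivariant map $P_\beta\to P_\alpha$ is a {\bf Pieri map}. We write
\[
M(\alpha;\beta)=\operatorname{coker}\Big(\bigoplus_{k=1}^rP_{\beta^k}\to P_\alpha\Big)
\]
for the cokernel of a sum of Pieri maps. These modules include the finite length modules with pure resolutions of Olver \cite{olver} and of Eisenbud, Fl\o ystad and Weyman \cite{efw}.

Section~\ref{sec:gl} treats the general linear group. Sam and Weyman found the minimal resolution of $M(\alpha;\beta)$ when $r=1$, and when each $\beta^k$ differs from $\alpha$ in one entry. In general they obtained a resolution that need not be minimal \cite[Theorem 2.7]{sw}. Ottaviani and Rubei \cite{or1} and Rubei \cite{rubei} studied related resolutions of homogeneous bundles on $\mathbf P^2$ and $\mathbf P^3$. We give a rule that is valid in all cases (Corollary~\ref{cor:pieri}): resolve the monomial ideal
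\[
I=(t^{\beta^1-\alpha},\dots,t^{\beta^r-\alpha})+(t_j^{\alpha_{j-1}-\alpha_j+1}\mid 2\le j\le n)
\]
minimally, shift all multidegrees by $\alpha$, and discard the summands whose multidegree is not a partition. This is a case of Theorem~\ref{thm:gl}, which applies to every equivariant module.

\begin{example*}
Take $\alpha=(4,2,1,0)$, $\beta^1=(5,3,1,0)$ and $\beta^2=(5,2,2,0)$. Then $I=(t_1t_2,t_1t_3,t_2^3,t_3^2,t_4^2)$, and its quotient ring has Betti numbers $1,5,8,5,1$. The multidegrees that survive are
\[
0\to(5,5,3,2)\to\begin{matrix}(5,5,3,0)\\(5,3,2,2)\end{matrix}\to\begin{matrix}(5,5,1,0)\\(5,3,2,0)\\(5,2,2,2)\end{matrix}\to\begin{matrix}(5,3,1,0)\\(5,2,2,0)\end{matrix}\to(4,2,1,0).
\]
In \cite[Example 2.21]{sw} the mapping cone is not minimal for these partitions, and the resolution above was found by computer.
\end{example*}

In Section~\ref{sec:classical} we pass to an orthogonal or symplectic space $F$. Taking sections over an isotropic Grassmannian turns $M(\alpha;\beta)$ into a module over $\Sym(F)$. By \cite[Theorem 3.6]{sw} this module is resolved by an iterated mapping cone, which is minimal in type C, and is minimal in types B and D if the Pieri resolution has no linear differentials. Theorem~\ref{thm:classical} computes the equivariant Betti numbers without this hypothesis, and Corollary~\ref{cor:minimal} says exactly when the mapping cone is minimal. As in \cite{sw}, we do not resolve the cokernels of Pieri maps between free $\Sym(F)$-modules themselves.

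Section~\ref{sec:bs} concerns decompositions of Betti tables. Eisenbud and Schreyer \cite{es} proved the conjecture of Boij and S\"oderberg \cite{bs} that the Betti table of a finite length module is a positive combination of pure tables, and Eisenbud and Erman \cite{ee} extended this to complexes. The weak equivariant conjecture \cite[Problem 4.3]{sw} asks for such a decomposition with Schur positive coefficients. It was known for tables that are pure outside one homological degree \cite[Proposition 4.11]{sw}. Multigraded tables that are pure in the total grading were studied in \cite{floystad,bf}, and a different equivariant theory, for matrices, is developed in \cite{fls}. Theorem~\ref{thm:weak} proves the weak conjecture. It also covers every equivariant module of positive dimension, and finite length modules for any split connected reductive group acting on $V$.

The usual greedy algorithm cannot prove this \cite[Example 4.21]{sw}, since characters are only partially ordered. We use it only to describe the real cone. We then lift from real numbers to representations by means of the barycentric coordinates of Wachspress and Warren \cite{wachspress,warren}, which can be written without subtraction.

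The strong conjecture \cite[Problem 4.4]{sw} asks that the decomposition come from a filtration of the resolution, after tensoring with a representation. Theorem~\ref{thm:strong} gives a counterexample for every $n\ge2$. It remains a counterexample if the filtration is not required to be equivariant and its pieces may be arbitrary pure resolutions.

\section{Background.}

In Section~\ref{sec:partitions} we fix notation and recall Olver's nonvanishing lemma. In Section~\ref{sec:normal} we use it to choose the Pieri maps coherently.

\subsection{Partitions and Pieri maps.}\label{sec:partitions}

Partitions are weakly decreasing elements of $\N^n$, and $\lambda_i$ is the length of the $i$th row. (The diagrams in \cite{sw} are transposed.) Let $\eps_1,\dots,\eps_n$ be the unit vectors, and put $\eps_\sigma=\sum_{j\in\sigma}\eps_j$. The order $\le$ on $\N^n$ is componentwise. For partitions, $\lambda\preceq\mu$ means that $\mu/\lambda$ is a {\bf horizontal strip}:
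\[
\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots\ge\mu_n\ge\lambda_n.
\]

In Sections 1--3, an equivariant $A$-module is a polynomial representation of $\GL(V)$ in which $\Sc_\lambda V$ occurs only in degree $|\lambda|$. The general case reduces to this one by twisting with the determinant, passing to direct summands and shifting degrees. By Pieri's formula, the space of equivariant maps $P_\mu\to P_\lambda$ has dimension $1$ if $\lambda\preceq\mu$, and is zero otherwise.

\begin{lemma}[{Olver \cite[\S8]{olver}; see \cite[Lemma 2.1]{sw}}]\label{lem:olver}
If $\lambda\preceq\mu\preceq\nu$ and $\lambda\preceq\nu$, then a composition $P_\nu\to P_\mu\to P_\lambda$ of Pieri maps is nonzero.
\end{lemma}

\subsection{Normalizing the Pieri maps.}\label{sec:normal}

The next lemma also goes back to \cite[\S8]{olver}. Versions of it underlie the quiver descriptions of homogeneous bundles in \cite{or2} and of equivariant modules in infinitely many variables in \cite{ss}. We include a proof.

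\begin{lemma}\label{lem:normal}
There are equivariant maps $f_{\lambda\mu}\colon P_\mu\to P_\lambda$, for all partitions $\lambda\le\mu$, such that $f_{\lambda\lambda}=1$, $f_{\lambda\mu}f_{\mu\nu}=f_{\lambda\nu}$, and $f_{\lambda\mu}\ne0$ if and only if $\lambda\preceq\mu$.
\end{lemma}

\begin{proof}
We first choose the maps that remove one box, by induction on $|\mu|$, so that all squares commute. Any set of corners of $\mu$ is a horizontal strip. Hence removing corners in the order $a,b,\dots$ gives a nonzero composition $[a,b,\dots]$ by Lemma~\ref{lem:olver}. Fix a corner $a$ and a Pieri map removing it. For every other corner $b$, scale the map removing $b$ so that $[b,a]=[a,b]$. If $b,c$ are two corners other than $a$, then this choice and induction give
\[
[b,c,a]=[b,a,c]=[a,b,c]=[a,c,b]=[c,a,b]=[c,b,a]\ne0.
\]
Since $[b,c]$ and $[c,b]$ are proportional, they are equal.

Any two saturated chains of partitions from $\mu$ to $\lambda$ are related by such squares, so they have the same composition $f_{\lambda\mu}$. The last assertion follows from Pieri's formula and Lemma~\ref{lem:olver}.
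\end{proof}

\section{Minimal resolutions for the general linear group.}\label{sec:gl}

Section~\ref{sec:compare} compares equivariant modules with multigraded modules over a second polynomial ring. Section~\ref{sec:pieri} specializes the comparison to Pieri maps.

\subsection{Comparison with multigraded modules.}\label{sec:compare}

Let $T=K[t_1,\dots,t_n]$ with its $\N^n$-grading. We define an additive functor $\Phi$ from free $\N^n$-graded $T$-modules to equivariant $A$-modules. Put $\Phi(T(-\lambda))=P_\lambda$ if $\lambda$ is a partition, and $\Phi(T(-\lambda))=0$ otherwise. When $\lambda\le\mu$ are both partitions, send $t^{\mu-\lambda}\colon T(-\mu)\to T(-\lambda)$ to $f_{\lambda\mu}$.

This respects composition. By Lemma~\ref{lem:normal}, the only case to check is $\lambda\le\mu\le\nu$, where $\lambda,\nu$ are partitions and $\mu$ is not. Then $\nu_{j+1}\ge\mu_{j+1}>\mu_j\ge\lambda_j$ for some $j$, so $f_{\lambda\nu}=0$, as required.

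For an equivariant module $M$, set
\[
H(M)=\bigoplus_{\lambda\in\N^n}\Hom_{A,\GL(V)}(\Phi(T(-\lambda)),M).
\]
This is an $\N^n$-graded $T$-module whose components are the multiplicity spaces of $M$, so $H$ is exact. Lemma~\ref{lem:normal} gives
\begin{equation}\label{eq:HP}
H(P_\lambda)=\big(T/(t_j^{\lambda_{j-1}-\lambda_j+1}\mid2\le j\le n)\big)(-\lambda).
\end{equation}
In particular, $H(M)$ is finitely generated.

\begin{theorem}\label{thm:gl}
Let $M$ be an equivariant $A$-module, and let $\LL_\bullet$ be the minimal $\N^n$-graded free resolution of $H(M)$. Then $\Phi(\LL_\bullet)$ is the minimal equivariant free resolution of $M$. In particular, for every partition $\lambda$, the multiplicity of $\Sc_\lambda V$ in $\Tor_i^A(M,K)$ is $\dim\Tor_i^T(H(M),K)_\lambda$.
\end{theorem}

\begin{proof}
Using free presentations, extend $\Phi$ to a right exact functor on finitely generated $\N^n$-graded $T$-modules. It is left adjoint to $H$, so there is a natural map $\Phi H(M)\to M$.

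The module \eqref{eq:HP} is resolved by a Koszul complex whose summands are indexed by the subsets $\sigma\subseteq\{2,\dots,n\}$. Suppose that $\sigma$ is nonempty, with least element $j$. The corresponding multidegree has $(j-1)$st entry $\lambda_{j-1}$ and $j$th entry $\lambda_{j-1}+1$, so $\Phi$ kills this summand. Therefore $\Phi H(P_\lambda)\to P_\lambda$ is an isomorphism, and the higher derived functors of $\Phi$ vanish on $H(P_\lambda)$.

Now let $\FF_\bullet$ be any equivariant free resolution of $M$. Then $H(\FF_\bullet)$ is a resolution of $H(M)$ by $\Phi$-acyclic modules. So $\Phi(\LL_\bullet)$ has the same homology as $\Phi H(\FF_\bullet)\cong\FF_\bullet$, and it resolves $M$. It is minimal because $f_{\lambda\mu}$ has entries in $\m$ when $\lambda\ne\mu$.
\end{proof}

\subsection{Pieri resolutions.}\label{sec:pieri}

Let $\alpha\preceq\beta^k$ and $\alpha\ne\beta^k$ for $k=1,\dots,r$, and let $I\subset T$ be the ideal from the introduction. For a partition $\lambda$, define the simplicial complex
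\[
\Delta_\lambda=\{\sigma\subseteq\{1,\dots,n\}\mid\lambda-\eps_\sigma\ge\alpha\text{ and }t^{\lambda-\alpha-\eps_\sigma}\in I\}.
\]

\begin{corollary}\label{cor:pieri}
The minimal free resolution of $M(\alpha;\beta)$ is obtained by applying $\Phi$ to that of $(T/I)(-\alpha)$. For $i\ge1$, its $i$th term is
\[
\bigoplus_\lambda\widetilde{\Hs}_{i-2}(\Delta_\lambda;K)\otimes P_\lambda,
\]
where $\lambda$ runs over all partitions.
\end{corollary}

\begin{proof}
Exactness of $H$ and \eqref{eq:HP} give $H(M(\alpha;\beta))=(T/I)(-\alpha)$. Apply Theorem~\ref{thm:gl} and Hochster's formula \cite[Theorem 1.34]{ms}.
\end{proof}

Eagon, Miller and Ordog \cite{emo} give closed formulas for the minimal resolution of any monomial ideal in characteristic $0$. Substituting $f_{\lambda\mu}$ for $t^{\mu-\lambda}$ in their formulas makes the differentials above explicit.

\begin{remark}
The homology groups in Corollary~\ref{cor:pieri} are as complicated as those of a general monomial ideal $J=(t^{b^1},\dots,t^{b^r})$. Indeed, choose $\alpha$ with $\alpha_{j-1}-\alpha_j\ge b^k_j$ for all $j\ge2$ and all $k$, and put $\beta^k=\alpha+b^k$. If $t^b$ divides the least common multiple of the $t^{b^k}$, then $\alpha+b$ is a partition, and $I$ and $J$ agree in multidegrees $\le b$. So every multigraded Betti number of $T/J$ occurs as a multiplicity in the resolution of $M(\alpha;\beta)$.
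\end{remark}

\begin{example}\label{ex:pure}
Given integers $d_0<\cdots<d_n$, take $\alpha_i=d_n-d_i-(n-i)$ and $\beta=\alpha+(d_1-d_0)\eps_1$. Then $I=(t_j^{d_j-d_{j-1}}\mid1\le j\le n)$. In its Koszul complex, only the subsets $\{1,\dots,i\}$ give partitions. After a shift of degrees we recover the pure resolution $\FF(d)_\bullet$ of \cite{olver,efw}, whose $i$th term is generated in degree $d_i$. It resolves a finite length module, which we call $M(d)$.
\end{example}

\section{Minimal resolutions for orthogonal and symplectic groups.}\label{sec:classical}

We set up the modules in Section~\ref{sec:notation}, compute their Betti numbers in Section~\ref{sec:betti}, and compare with the mapping cone of \cite{sw} in Section~\ref{sec:cone}. Nothing here is needed in Section~\ref{sec:bs}.

\subsection{Notation.}\label{sec:notation}

Let $F=V\oplus K^\tau\oplus V^*$, where $V$ and $V^*$ are isotropic with dual bases $x_p$ and $y_p$. If $\tau=1$, the middle summand is orthogonal to both and is spanned by a vector $x_0$ of norm $1$. The group $G$ and its last simple root $\gamma$ are as follows.
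\[
\begin{array}{c|c|c|c}
\text{type}&\tau&G&\gamma\\\hline
\mathrm B_n&1&\SO(F)&\eps_n\\
\mathrm C_n&0&\Sp(F)&2\eps_n\\
\mathrm D_n\ (n\ge2)&0&\SO(F)&\eps_{n-1}+\eps_n
\end{array}
\]
Write $V_\mu$ for the irreducible representation of $G$ with highest weight $\mu$. A dominant weight $\mu$ is {\bf exceptional} if $G$ has type B and $\mu_n=0$, or if $G$ has type D and $\mu_{n-1}=\mu_n=0$. There are no exceptional weights in type C.

Let $P\subset G$ be the stabilizer of $V^*$. It has Levi factor $\GL(V)$, and $V$ is a quotient of $F$ as a $P$-module. An equivariant $A$-module $M$ is thus a $P$-equivariant module over $S=\Sym(F)$, on which the unipotent radical acts trivially. Define the $G$-equivariant $S$-module
\[
\Gamma(M)=\Hs^0(G/P;\,G\times^PM).
\]
For a partition $\lambda$, the Borel--Weil--Bott theorem gives $\Gamma(\Sc_\lambda V)=V_\lambda$ and no higher cohomology, so $\Gamma$ is exact. The modules resolved in \cite[\S3]{sw} are the $\Gamma(M(\alpha;\beta))$, up to the diagram automorphism in type D.

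Put
\[
E=\textstyle\bigwedge(K^\tau\oplus V^*)\otimes\Tor^A(M,K).
\]
This is bigraded by homological degree and internal degree, with $\bigwedge^a$ in bidegree $(a,a)$. For a representation $N$ of $\GL(V)$, let $N^\mu$ be its space of highest weight vectors of weight $\mu$. The dimensions of the $E_{i,j}^\mu$ are given by Theorem~\ref{thm:gl} and Pieri's formula.

Let $\iota_p$ be the derivation of $\bigwedge F$ that contracts $x_p$. For $p\ge1$ it acts on $\Tor^A(M,K)=\Hs(\bigwedge V\otimes M)$. Up to sign, this action is the coefficient of $x_p$ in the linear part of the minimal resolution of $M$. Indeed, both are the connecting homomorphism for
\[
0\to K(-1)\to A/(x_p^2,\ x_q\mid q\ne p)\to K\to0.
\]
Let $Y$ be a root vector for $-\gamma$. Suitably scaled, it acts on $\bigwedge F$ by
\begin{equation}\label{eq:Y}
Y=x_0\wedge\iota_n-y_n\wedge\iota_0\quad(\text{type B}),\qquad
Y=y_{n-1}\wedge\iota_n-y_n\wedge\iota_{n-1}\quad(\text{type D}).
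\end{equation}
The same formulas define maps $Y\colon E_{i,j}^\mu\to E_{i,j}^{\mu-\gamma}$. We denote their ranks by $r_{i,j}(\mu)$.

\subsection{Equivariant Betti numbers.}\label{sec:betti}

\begin{theorem}\label{thm:classical}
Let $M$ be an equivariant $A$-module and let $\mu$ be a dominant weight of $G$. The multiplicity of $V_\mu$ in $\Tor_i^S(\Gamma(M),K)_j$ is $\dim E_{i,j}^\mu$ if $\mu$ is not exceptional, and is
\[
\dim E_{i,j}^\mu+\dim E_{i+1,j}^{\mu-\gamma}-r_{i,j}(\mu)-r_{i+1,j}(\mu)
\]
if $\mu$ is exceptional.
\end{theorem}

\begin{proof}
Let $C=\bigwedge F\otimes M$ be the Koszul complex of $M$ over $S$. It is a complex of $P$-modules. Since $K^\tau\oplus V^*$ annihilates $M$, its homology is $E$, and $Y$ acts on the homology by \eqref{eq:Y}. By the tensor identity and Frobenius reciprocity \cite[I.3]{jantzen},
\[
\Hom_G(V_\mu,\textstyle\bigwedge F\otimes\Gamma(M))=\Hom_P(V_\mu,C)
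\]
as complexes. The multiplicity we want is read from the homology of this complex.

Put $m=\langle\mu,\gamma^\vee\rangle$. Over the enveloping algebra of the negative roots, $V_\mu$ is generated by its highest weight vector, with one relation for each simple root. The relations for the simple roots of $\GL(V)$ hold for every vector of $C^\mu$. Hence
\[
\Hom_P(V_\mu,C)=\ker\big(Y^{m+1}\colon C^\mu\to C^{\mu-(m+1)\gamma}\big).
\]
All entries of all weights of $C$ are at least $-1$. The last entry of $\mu-(m+1)\gamma$ is $-\mu_n-1$ in type B, $-\mu_n-2$ in type C, and $-\mu_{n-1}-1$ in type D. So if $\mu$ is not exceptional, the kernel is all of $C^\mu$, and we are done.

Suppose that $\mu$ is exceptional, so that $m=0$. We claim that $Y\colon C^\mu\to C^{\mu-\gamma}$ is surjective. It suffices to check this on each summand $N=\bigwedge^kF\otimes\Sc_\lambda V$. The composition factors of the $P$-module $N$ are modules $\Sc_\nu V$ with $\nu_n\ge-1$. By the Borel--Weil--Bott theorem \cite[II.5]{jantzen}, the Euler characteristic of the bundle attached to such a factor is
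\[
[V_\nu]\ \text{ if $\nu$ is dominant},\qquad-[V_{\nu+\gamma}]\ \text{ if $\nu+\gamma$ is exceptional},\qquad0\ \text{ otherwise}.
\]
Indeed, with $\rho$ the half sum of the positive roots, in the second case the reflection in $\gamma$ takes $\nu+\rho$ to $\nu+\gamma+\rho$. In the third case $\nu+\rho$ is singular, since it ends in $(\frac12,-\frac12)$ in type B, and in $(1,-1)$ or $(1,0,-1)$ in type D.

The bundle attached to $N$ has no higher cohomology, by the tensor identity. Therefore $\dim\Hom_P(V_\mu,N)=\dim N^\mu-\dim N^{\mu-\gamma}$, which proves the claim. The theorem now follows from the long exact sequence of
\[
0\to\Hom_P(V_\mu,C)\to C^\mu\xrightarrow{Y}C^{\mu-\gamma}\to0.\qedhere
\]
\end{proof}

\subsection{Minimality of the mapping cone.}\label{sec:cone}

Let $\FF_\bullet$ be the minimal resolution of $M$. The resolution of $\Gamma(M)$ in \cite{sw} is the iterated mapping cone of the minimal resolutions of the modules $\Gamma(\FF_i)$.

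\begin{corollary}\label{cor:minimal}
The iterated mapping cone is minimal if and only if the differential of $\FF_\bullet$ has no nonzero linear component $P_{\mu+\eps_k}\to P_\mu$ with $\mu$ exceptional.
\end{corollary}

\begin{proof}
Type C is immediate from Theorem~\ref{thm:classical}. In the other types, let $Y_0$ be obtained from \eqref{eq:Y} by setting $\iota_1=\cdots=\iota_n=0$, and put $\Theta=Y-Y_0$. Applying Theorem~\ref{thm:classical} to each free module $\FF_i$ shows that the terms of the mapping cone are given by the same formula, with $Y_0$ in place of $Y$.

In type D we have $Y_0=0$. In type B, write $E=E'\oplus x_0\wedge E'$ with $E'=\bigwedge V^*\otimes\Tor^A(M,K)$. Then $Y_0$ kills the first summand and maps the second to the first, while $\Theta$ does the reverse. In both types the rank of $Y$ is the sum of the ranks of $Y_0$ and $\Theta$. So the mapping cone is minimal if and only if $\Theta$ vanishes on $E^\mu$ for every exceptional $\mu$.

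Let $\mu$ be exceptional. By Pieri's formula, a summand $\Sc_\nu V$ of $\Tor^A(M,K)$ can contribute to $E^{\mu-\gamma}$ only if $\nu=\mu-\gamma+\eps_\sigma$ for some $\sigma$. This forces $\nu$ to be exceptional. If no linear component has an exceptional target, then $\Theta(E^\mu)=0$.

Conversely, suppose that there is a nonzero component $P_\lambda\to P_\mu$ with $\lambda=\mu+\eps_k$ and $\mu$ exceptional. Use it to identify $\Sc_\lambda V$ with a summand of $V\otimes\Sc_\mu V$, and let $\pi$ be the projection onto that summand. If $v\in\Sc_\mu V$ is a highest weight vector, then
\[
u=\sum_qy_q\otimes\pi(x_q\otimes v)\in(V^*\otimes\Sc_\lambda V)^\mu\subseteq E^\mu.
\]
Let $c_q$ be the coefficient of $x_q\otimes v$ in $\pi(x_q\otimes v)$. The map $\pi$ is defined over $\Q$ and is an orthogonal projection for a $\mathrm U(n)$-invariant inner product. Hence $c_q\ge0$, with equality only if $\pi(x_q\otimes v)=0$. The vector $x_n\otimes v$ generates $V\otimes\Sc_\mu V$, being the product of a lowest and a highest weight vector. So $c_n>0$.

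In type B, the coefficient of $x_0\wedge y_n\otimes v$ in $\Theta u$ is $\pm c_n$. In type D, the coefficient of $y_{n-1}\wedge y_n\otimes v$ is $\pm(c_{n-1}+c_n)$. Thus $\Theta u\ne0$.
\end{proof}

For example, the mapping cone for $M(\alpha;\beta)$ is minimal whenever $\alpha$ is not exceptional, whether or not there are linear differentials. For $M=K$ it is not minimal in types B and D.

\section{Equivariant Boij--S\"oderberg decompositions.}\label{sec:bs}

We state the decomposition theorem in Section~\ref{sec:statement}. Sections~\ref{sec:ineq} and~\ref{sec:real} adapt the arguments of \cite{es,ee} to give equivariant inequalities and to describe the real cone. The passage from real coefficients to representations is made in Section~\ref{sec:transfer}, and the proof is completed in Section~\ref{sec:proof}. The counterexample to the strong conjecture is in Section~\ref{sec:strong}.

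\subsection{The weak conjecture.}\label{sec:statement}

From here through Section~\ref{sec:proof}, $G$ is any split connected reductive group acting linearly on $V$, and ``equivariant'' refers to $G$. The modules $M(d)$ of Example~\ref{ex:pure} are equivariant by restriction.

\begin{theorem}\label{thm:weak}
Let $M$ be an equivariant $A$-module that is locally free on $\Spec A\setminus\{\m\}$. There are finite-dimensional representations $W\ne0$ and $W_1,\dots,W_r$ of $G$, and syzygy modules $N_k$ of modules $M(d^k)$, such that
\[
W\otimes\Tor_i^A(M,K)_j\cong\bigoplus_{k=1}^rW_k\otimes\Tor_i^A(N_k,K)_j\qquad\text{for all }i,j.
\]
If $M$ has finite length, one can take $N_k=M(d^k)$.
\end{theorem}

A module counts here as its own zeroth syzygy module, and each $N_k$ has a pure resolution. For $G=\GL(V)$ the hypothesis holds for every $M$, since the nonfree locus is a proper closed invariant subset. Twisting by the determinant makes $W$ and the $W_k$ polynomial, so the finite length case answers \cite[Problem 4.3]{sw} affirmatively. When $G$ is the diagonal torus, the theorem applies to all multigraded modules of finite length.

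We need some notation for the proof. Let $R$ be the representation ring of $G$. It is a domain, since it embeds in the character ring of a maximal torus. Let $R_+\subset R$ be the set of classes of representations, including $0$, and let $\delta\colon R\to\Z$ be the dimension. A {\bf table} is a finitely supported array indexed by $\Z^2$.

Call a complex $\CC_\bullet$ {\bf admissible} if it is a bounded minimal complex of equivariant free $A$-modules with finite length homology. Its table $\B(\CC)$ is defined by $\CC_i=\bigoplus_jA(-j)\otimes\B(\CC)_{i,j}$.

A {\bf shifted degree sequence} is a sequence of integers $d=(d_s<\cdots<d_{s+n})$, for some $s\in\Z$. We put $d_i=-\infty$ for $i<s$ and $d_i=\infty$ for $i>s+n$, and order such sequences termwise. Let $\B(d)$ be the table of the pure resolution of Example~\ref{ex:pure}, placed in homological degrees $s,\dots,s+n$. Put $\pi(d)=\delta\B(d)$.

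\subsection{Equivariant inequalities.}\label{sec:ineq}

Given integers $z=(z_1<\cdots<z_{n-1})$, put $q(j)=\#\{k\mid z_k<j\}$. On $\Proj A$, let $\mathcal R$ be the kernel of $V\otimes\mathcal O\to\mathcal O(1)$, and let $\mathcal E=\Sc_\nu\mathcal R$ with $\nu_k=k-z_k$. By Bott's theorem, $\mathcal E(-j)$ has no cohomology if $j\in z$. Otherwise it has exactly one nonzero cohomology group, which lies in degree $q(j)$. These are the homogeneous supernatural bundles of \cite[\S6]{es}. Let $h_j\in R_+$ be the class of $\Hs^{q(j)}(\mathcal E(-j))$.

For integers $s$ and $c$, define
\[
w(p,j)=\begin{cases}
1&\text{if }p=s\text{ and }j\le c,\\
-1&\text{if }p=s+1\text{ and }j\le c+1,\\
(-1)^{p-s}&\text{if }p\ge s+2,\\
0&\text{otherwise},
\end{cases}
\qquad
\ell_{z,s,c}(\B)=\sum_{i,j}w(i-q(j),j)\,h_j\,\B_{i,j}.
\]
These are the functionals of \cite{es,ee}, with representations in place of dimensions.

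\begin{lemma}\label{lem:positive}
If $\B$ is the table of an admissible complex, then $\ell_{z,s,c}(\B)\in R_+$ and
\begin{equation}\label{eq:euler}
\sum_{i,j}(-1)^{i-q(j)}h_j\,\B_{i,j}=0.
\end{equation}
\end{lemma}

\begin{proof}
Filter the complex by letting the $j$th step be generated by the generators of degree $\le j$. By minimality, the associated graded complex has zero differential. Sheafify, tensor with $\mathcal E$, and take the hypercohomology spectral sequence of the filtration. It is $G$-equivariant, and it converges to $0$ because the sheafified complex is exact.

On the first page, the entry $\B_{i,j}$ contributes $h_j\B_{i,j}$ in position $(i-q(j),j)$, where the coordinates are homological degree and filtration degree. Every differential goes from a position $(p,j)$ to a position $(p-1,j')$ with $j'<j$. Let $D_{p,j,j'}\in R_+$ be the class of its image. Since everything cancels, \eqref{eq:euler} holds and
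\[
\ell_{z,s,c}(\B)=\sum_{p,\ j'<j}\big(w(p,j)+w(p-1,j')\big)D_{p,j,j'}.
\]
Each coefficient is nonnegative. This is clear for $p\ne s+1$. For $p=s+1$ it holds because $j\le c+1$ implies $j'\le c$.
\end{proof}

\subsection{The real cone.}\label{sec:real}

Fix $N\ge0$ and let $\Omega=\{(i,j)\mid|i|\le N,\ |j-i|\le N\}$. The next lemma is a form of the duality theorem of \cite{ee}. We prove it because we need a finite list of inequalities.

\begin{lemma}\label{lem:real}
There is a finite set $\mathcal L$ of functionals $\ell_{z,s,c}$ with the following property. If $b$ is a nonnegative real table supported in $\Omega$, and $(\delta\ell)(b)\ge0$ for all $\ell\in\mathcal L$, then $b$ is a nonnegative combination of tables $\pi(d)$ supported in $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the finite set of shifted degree sequences with $-N-1\le s+n\le N$ and $|d_i-i|\le N$ for $s\le i\le s+n$. Suppose that $d\in\mathcal D$ and $d_{i+1}=d_i+1$, where $s\le i<s+n$. Let $z$ consist of the other $n-1$ finite entries of $d$, put $c=d_i$, and set $\ell^{d,i}=\ell_{z,s,c}$. We take $\mathcal L$ to be the set of all $\ell^{d,i}$.

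For a position $(l,j)$ with $j\notin z$, write $p=l-q(j)$. Counting the entries of $z$ below $j$ gives the following bounds. The first column applies only to $l\ge s$, and the second only to $l\le s+n$.
\[
\begin{array}{c|c|c}
&j\le d_l&j>d_l\\\hline
l<i&p\ge s,\ j\le c&p<s\\
l=i&p\ge s,\ j\le c&p\le s,\ j>c\\
l=i+1&p\ge s+1,\ j\le c+1&p\le s+1,\ j>c+1\\
l>i+1&p\ge s+2&p\le s+1,\ j>c+1
\end{array}
\]
Thus $w(p,j)=(-1)^{p-s}$ if $j\le d_l$, and $w(p,j)=0$ if $j>d_l$. We draw two conclusions.
\begin{enumerate}
\item[(a)] If $d'\le d$, then $(\delta\ell^{d,i})(\pi(d'))=0$, by \eqref{eq:euler}.
\item[(b)] If $b'_{l,j}=0$ whenever $j<d_l$, then
\[
(\delta\ell^{d,i})(b')=\delta(h_c)\,b'_{i,d_i}-\delta(h_{c+1})\,b'_{i+1,d_{i+1}},
\]
and both $\delta(h_c)$ and $\delta(h_{c+1})$ are positive.
\end{enumerate}

We now run the greedy algorithm. At each stage we have $d\in\mathcal D$ and a table $b'\ge0$ that vanishes whenever $j<d_l$, such that $b-b'$ is a nonnegative combination of tables $\pi(d')$ with $d'\le d$. Start with $b'=b$, $s=N-n$ and $d_i=i-N$.

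Subtract from $b'$ the largest multiple of $\pi(d)$ that keeps it nonnegative. Then let $i\in[s,s+n]$ be the largest index with $b'_{i,d_i}=0$. There are three cases.
\begin{itemize}
\item If $i<s+n$, then $d_{i+1}\ge d_i+2$. Otherwise (a) and (b) would give $(\delta\ell^{d,i})(b)=(\delta\ell^{d,i})(b')<0$. Increase $d_i$ by $1$.
\item If $i=s+n$ and $d_i<i+N$, increase $d_i$ by $1$.
\item If $i=s+n$ and $d_i=i+N$, then the $i$th column of $b'$ is zero. Replace $d_i$ by $\infty$ and $d_{s-1}$ by $s-1-N$, which lowers $s$ by $1$.
\end{itemize}
Each step preserves the stated conditions and increases $d$ within $\mathcal D$. So we reach $s+n=-N-1$, and then $b'=0$. Every $\pi(d')$ used with a positive coefficient is supported in $\Omega$, because $b$ is.
\end{proof}

\subsection{From real coefficients to representations.}\label{sec:transfer}

The formula in the next proof is a version of the Wachspress--Warren coordinates on a polytope \cite{wachspress,warren}, written in terms of the dual polytope as in \cite{jswd}. The point is that every determinant in it has a sign that is forced by the face lattice.

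\begin{lemma}\label{lem:transfer}
Let $X,g_1,\dots,g_r\in R^m$, and let $L_1,\dots,L_t\colon R^m\to R$ be linear forms such that all $L_b(X)$ and all $L_b(g_a)$ lie in $R_+$. Suppose that the cone
\[
\{v\in\R^m\mid(\delta L_b)(v)\ge0\text{ for all }b\}
\]
contains no line and is generated by $\delta g_1,\dots,\delta g_r$. Then $wX=\sum_aw_ag_a$ for some $w,w_a\in R_+$ with $w\ne0$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be the fraction field of $R$, and let $\Pi\subset\Bbbk$ be the set of ratios of nonzero elements of $R_+$. It is closed under addition, multiplication and division, and it does not contain $0$. We will repeatedly use that an element of $R_+$ of dimension $0$ is zero.

Let $D$ be the face of the cone that contains $\delta X$ in its relative interior, and put $e=\dim D$. The span of $D$ is cut out by the forms $\delta L_b$ that vanish at $\delta X$. Choose $m-e$ independent forms among these. The corresponding $L_b$ are independent over $\Bbbk$, since one of their maximal minors has nonzero image under $\delta$. Their common kernel $\Lambda\subseteq\Bbbk^m$ has dimension $e$. It contains $X$ and every $g_a$ with $\delta g_a\in D$. If $e=0$, then $X=0$, so assume $e>0$. From now on we use only the $g_a$ with $\delta g_a\in D$.

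For a proper face $C$ of $D$, let $L_C\in\Lambda^*$ be the sum of the $L_b$ such that $\delta L_b$ vanishes on $C$. The corresponding real form is positive on $D\setminus C$. Hence
\begin{equation}\label{eq:signs}
L_C(X)\in\Pi,\qquad L_C(g_a)=0\ \text{ if }\delta g_a\in C,\qquad L_C(g_a)\in\Pi\ \text{ if }\delta g_a\notin C.
\end{equation}

For a complete flag of faces $\varphi=(0=C_0\subset C_1\subset\cdots\subset C_e=D)$, put
\[
\omega_\varphi=L_{C_0}\wedge\cdots\wedge L_{C_{e-1}}\in\textstyle\bigwedge^e\Lambda^*.
\]
Call a sequence $u_0,\dots,u_{e-1}$ of the $g_a$ {\bf adapted} to $\varphi$ if $\delta u_i\in C_{i+1}\setminus C_i$ for all $i$. Such sequences exist. By \eqref{eq:signs}, the matrix $(L_{C_i}(u_j))$ is triangular with diagonal entries in $\Pi$. So $\omega_\varphi(u_0,\dots,u_{e-1})\in\Pi$.

For $0<i<e$, there is exactly one other flag $\varphi^i$ that differs from $\varphi$ only in its $i$th face. Call that face $C_i'$. We may choose the adapted sequence so that $\delta u_i\in C_i'$. Exchanging $u_{i-1}$ and $u_i$ then gives a sequence adapted to $\varphi^i$. It follows that $\omega_{\varphi^i}\in-\Pi\,\omega_\varphi$.

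Any two flags are connected by moves $\varphi\mapsto\varphi^i$. Identify $\bigwedge^e\Lambda^*$ with $\Bbbk$ by taking one $\omega_\varphi$ as a basis. Then each flag has a unique sign $\eta_\varphi$ with $\eta_\varphi\omega_\varphi\in\Pi$, and $\eta_{\varphi^i}=-\eta_\varphi$. Put
\[
c_\varphi=\frac{\eta_\varphi\,\omega_\varphi}{L_{C_0}(X)\cdots L_{C_{e-1}}(X)}\in\Pi.
\]

Let $L\in\Lambda^*$, and let $\omega_{\varphi,i}(L)$ be the wedge product obtained from $\omega_\varphi$ by replacing $L_{C_i}$ with $L$. Cramer's rule gives $\omega_\varphi L=\sum_i\omega_{\varphi,i}(L)\,L_{C_i}$. Evaluating at $X$ and summing over flags, we get
\[
\sum_\varphi c_\varphi L(X)=\sum_{i=0}^{e-1}\sum_\varphi\frac{\eta_\varphi\,\omega_{\varphi,i}(L)}{\prod_{j\ne i}L_{C_j}(X)}.
\]
For $i>0$, the terms for $\varphi$ and $\varphi^i$ cancel. For $i=0$, choose $u_\varphi$ among the $g_a$ with $\delta u_\varphi\in C_1\setminus C_0$. It is killed by $L_{C_1},\dots,L_{C_{e-1}}$, so Cramer's rule gives $\omega_{\varphi,0}(L)=\omega_\varphi L(u_\varphi)/L_{C_0}(u_\varphi)$. Since $L$ is arbitrary,
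\[
\Big(\sum_\varphi c_\varphi\Big)X=\sum_\varphi c_\varphi\,\frac{L_{C_0}(X)}{L_{C_0}(u_\varphi)}\,u_\varphi.
\]
All coefficients lie in $\Pi$. Clearing denominators proves the lemma.
\end{proof}

\subsection{Proof of the weak conjecture.}\label{sec:proof}

We first describe the equivariant cone of complexes, both by generators and by inequalities.

\begin{theorem}\label{thm:complexes}
Let $\B$ be a table with entries in $R_+$ such that $\ell_{z,s,c}(\B)\in R_+$ for all $z,s,c$. Then $w\B=\sum_dw_d\,\B(d)$ for some $w,w_d\in R_+$ with $w\ne0$. In particular, this holds for the table of every admissible complex.
\end{theorem}

\begin{proof}
Choose $\Omega$ containing the support of $\B$. Apply Lemma~\ref{lem:transfer} in $R^\Omega$ with $X=\B$. For the $g_a$ take the tables $\B(d)$ supported in $\Omega$. For the $L_b$ take the coordinate functions and the elements of $\mathcal L$. The hypotheses hold by Lemmas~\ref{lem:positive} and~\ref{lem:real}. The last statement follows from Lemma~\ref{lem:positive}.
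\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\FF_\bullet$ be the minimal equivariant resolution of $M$, and write $(-)^*=\Hom_A(-,A)$. The modules $\operatorname{Ext}^i_A(M,A)$ have finite length for $i>0$. Splice $\FF^*$ with the minimal equivariant resolution $\LL_\bullet$ of $\m M^*\subseteq\m\FF_0^*$ to get
\[
0\to\LL_n\to\cdots\to\LL_0\to\FF_0^*\to\cdots\to\FF_n^*\to0.
\]
This complex is minimal and is exact away from $\m$. So its dual $\CC_\bullet$ is admissible, and $\CC_i=\FF_i$ for $i\ge0$.

Theorem~\ref{thm:complexes} gives $w\B(\CC)=\sum w_d\B(d)$. Since $\CC_i=0$ for $i>n$, every $d$ that occurs has $s\le0$. The part of $\B(d)$ in homological degrees $\ge0$ is therefore either zero or the Betti table of the $(-s)$th syzygy module of $M(d_s,\dots,d_{s+n})$. Restricting the identity to these degrees proves the first assertion.

If $M$ has finite length, then $M^*=0$ and $\CC=\FF$, so $s=0$ for every $d$ that occurs.
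\end{proof}

\subsection{A counterexample to the strong conjecture.}\label{sec:strong}

We return to $G=\GL(V)$. Let $n\ge2$, and let $M=M(\alpha;\beta)$ with
\[
\alpha=(3^{n-1},0),\qquad\beta^1=(5,3^{n-2},0),\qquad\beta^2=(3^n).
\]
We regrade $M$ so that it is generated in degree $0$. Here $I=(t_1^2,t_2,\dots,t_{n-1},t_n^3)$, so $M$ has finite length.

Put $\lambda^0=\alpha$, $\lambda^i=(5,4^{i-1},3^{n-1-i},0)$ for $1\le i\le n-1$, and $\mu^i=\lambda^{i-1}+3\eps_n$ for $1\le i\le n$. By Corollary~\ref{cor:pieri}, the minimal resolution $\FF_\bullet$ of $M$ has terms
\[
\FF_0=P_\alpha,\qquad\FF_i=P_{\lambda^i}\oplus P_{\mu^i}\quad(1\le i\le n-1),\qquad\FF_n=P_{\mu^n}.
\]
For $i\ge1$, the summand $P_{\lambda^i}$ is generated in degree $i+1$. The summand $P_{\mu^i}$ is generated in degree $3$ if $i=1$, and in degree $i+3$ otherwise. The $P_{\lambda^i}$ form a subcomplex, and the differentials $P_{\mu^i}\to P_{\mu^{i-1}}$ of the quotient complex are Pieri maps.

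\begin{theorem}\label{thm:strong}
Let $M'$ be a nonzero finite length graded $A$-module with a pure resolution, and let $k\ge1$. Then no graded map $M'\to M^{\oplus k}$ is injective on $\Tor^A(-,K)$. Consequently, for no representation $W\ne0$ does $W\otimes\FF_\bullet$ have a filtration by subcomplexes whose associated graded is a direct sum of pure resolutions of finite length modules.
\end{theorem}

Neither $M'$ nor the map is assumed to be equivariant. In the terminology of \cite{ees}, no $M^{\oplus k}$ has a nonzero cleanly embedded pure submodule.

\begin{proof}
Suppose that a filtration exists. Its first nonzero step is a direct summand of $W\otimes\FF_\bullet$ in each homological degree, and by the Krull--Schmidt theorem it is a direct sum of pure resolutions. Any one of these gives a map as in the first statement, with $k=\dim W$. So it is enough to prove the first statement.

Suppose that such a map exists. It lifts to an embedding of the minimal resolution $\FF'_\bullet$ of $M'$ in $\FF_\bullet^{\oplus k}$ that is split in each homological degree. Let $d$ be the degree sequence of $\FF'_\bullet$. Then $d_0=0$ and $d_n=n+3$.

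We show by descending induction that $d_i$ is the degree of the generators of $P_{\mu^i}$ for all $i\ge1$. Assume this for some $i\ge2$. A minimal generator of $\FF'_i$ has a nonzero component in the generating space of $P_{\mu^i}^{\oplus k}$. Pieri maps are injective on generating spaces, so its boundary has a nonzero component in $P_{\mu^{i-1}}^{\oplus k}$. If $\FF'_{i-1}$ were generated in the smaller degree $i$, it would lie in $P_{\lambda^{i-1}}^{\oplus k}$, a contradiction. Thus
\[
d=(0,3,5,6,\dots,n+3).
\]

Let $U\subseteq M_0\otimes K^k$ be the space of generators of $M'$, and let $Z\subseteq U\otimes A_3$ be its space of relations. The Herzog--K\"uhl equations \cite{hk} give
\[
\frac{\dim Z}{\dim U}=\prod_{j=2}^n\frac{d_j}{d_j-d_1}=\frac{(n+1)(n+2)(n+3)}{24}.
\]
Since $\dim A_3=n(n+1)(n+2)/6$, this implies
\begin{equation}\label{eq:toobig}
n\dim Z=\frac{n+3}{4}\dim(U\otimes A_3)>\dim(U\otimes A_3).
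\end{equation}

We will prove the opposite inequality. As representations of $\SL(V)$, we have $M_0=A_3^*$, the space $M_3=\Sc_{(4,3^{n-2},2)}V$ is the adjoint representation, and $\Tor_1^A(M,K)_3$ is trivial. The adjoint and trivial representations each occur once in $A_3^*\otimes A_3$. Let
\[
\psi\colon A_3^*\otimes K^k\otimes A_3\to K^k
\]
be the evaluation map. Let differential operators in the $x_p$ act on the factor $A_3$ only.

By multiplicity one, the kernel of $A_3^*\otimes K^k\otimes A_3\to M_3\otimes K^k$ consists of the $z$ with $\psi(\xi z)=0$ for all $\xi\in\mathfrak{sl}(V)$. For the same reason, the map from this kernel to $\Tor_1^A(M,K)_3\otimes K^k$ is $\psi$, up to a nonzero scalar. So $\psi$ is injective on $Z$. By Euler's formula,
\begin{equation}\label{eq:psi}
\psi(x_p\partial_qz)=\begin{cases}\frac3n\,\psi(z)&\text{if }p=q,\\0&\text{if }p\ne q,\end{cases}\qquad\text{for all }z\in Z.
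\end{equation}

Choose a linear map $\sigma\colon A_2\to A_3$ with $\partial_n\sigma=1$, and consider
\[
Z^{\oplus(n-1)}\to(U\otimes A_3)/Z,\qquad(z_1,\dots,z_{n-1})\mapsto z=\sum_{q<n}\sigma\partial_qz_q.
\]
If $z\in Z$, then for each $p<n$, two applications of \eqref{eq:psi} give
\[
0=\psi(x_p\partial_nz)=\sum_{q<n}\psi(x_p\partial_qz_q)=\tfrac3n\,\psi(z_p).
\]
Hence $z_p=0$, and the map is injective. Therefore $n\dim Z\le\dim(U\otimes A_3)$, which contradicts \eqref{eq:toobig}.
\end{proof}

For $n=1$ every finite length module is a direct sum of pure modules. So \cite[Problem 4.4]{sw} has a positive answer exactly when $n=1$.

\begin{example}
For $n=2$, the resolution of $M$ is
\[
0\to P_{(5,3)}\to P_{(5,0)}\oplus P_{(3,3)}\to P_{(3,0)}.
\]
The generating partitions are $(2,0),(4,0),(4,3)$ for $\FF(0,2,5)$, and $(1,0),(4,0),(4,2)$ for $\FF(0,3,5)$. Writing $s_\lambda$ for the character of $\Sc_\lambda V$, Pieri's formula gives
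\[
s_{(4,0)}\,\B(\FF)=s_{(5,0)}\,\B(0,2,5)+s_{(3,3)}\,\B(0,3,5).
\]
This is a decomposition as in Theorem~\ref{thm:weak}. By Theorem~\ref{thm:strong}, no multiple of it comes from a filtration.
\end{example}

\end{document}
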